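# Old and young leaves by the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deutsch and Elizalde counted plane trees by their numbers of edges, old leaves and young leaves. We prove their formula by labelling the vertices and choosing first the siblings and then the parents. The numbers of options at the successive choices are $1,2,\dots,n-1$ in some order, and this is the whole computation. The proof uses no lattice paths, binary trees, generating functions or cycle lemma, and it does not assume the formula for the Catalan numbers.

## 1. The theorem and its known proofs

A *plane tree* is a finite rooted tree in which the children of each vertex are ordered from left to right. We classify the non-root vertices in two ways. Such a vertex is

- *old* if it is the leftmost child of its parent, and *young* otherwise;
- a *leaf* if it has no children, and *inner* otherwise.

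Each non-root vertex thus has one of four *types*. The root has no type.

Let $N(n,i,j)$ be the number of plane trees with $n\ge1$ edges, $i$ old leaves and $j$ young leaves. It is zero unless $i\ge1$, $j\ge0$ and $i+j\le n$. As usual, $\binom ab=0$ when $b>a\ge0$.

**Theorem** (Chen, Deutsch and Elizalde [3, Proposition 2]). *For $i\ge 1$, $j\ge 0$ and $i+j\le n$,*
$$
N(n,i,j)=\frac1n\binom ni\binom{n-i}{j}\binom{n-i-j}{i-1}.
$$

### Previous proofs

The original paper [3] offers three routes. The first applies Lagrange inversion to a functional equation. The second uses W. Y. C. Chen's algorithm [2], which decomposes a labelled tree into two-vertex trees with auxiliary marked labels. The third uses bijections with 2-Motzkin paths, which are then counted by means of the Catalan numbers.

R. X. F. Chen [1] later refined the enumeration using bijections with RNA secondary structures. Li and Lin [7, §2.3] reproved the theorem using the classical correspondence with binary trees, a group action, an insertion argument and the Catalan numbers.

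The shortest earlier route that I know is assembled from three standard facts.

1. Linking each non-root vertex to its left neighbour and to its rightmost child is a bijection from plane trees to binary trees. It sends old leaves to leaves, and young leaves to nodes with only a left child [7, §§2.1–2.2].
2. Reading the node types in preorder is a bijection from binary trees to four-letter words that satisfy a ballot condition.
3. Of the $n$ cyclic shifts of a word with the right letter counts, exactly one satisfies that condition. This is the cycle lemma [4].

Rote [9] gives three combinatorial proofs for the closely related count of binary trees by nodes with 0, 1 and 2 children.

### What is new

The contribution is the proof in Section 2, which to my knowledge is new. Each earlier route translates the problem into other objects, or into a power series, and then solves the translated problem. The proof below counts the plane trees themselves by the product rule. It needs none of facts 1–3 and no other lemma. It also produces the formula exactly as stated: the binomial coefficients choose the types, and the factor $1/n$ is $(n-1)!/n!$.

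The techniques have precedents. Labelling the vertices and gluing small trees together is the idea of [2], used in [3]. Our Step 1 is the textbook insertion count for rising factorials. Step 2 follows the idea of Pitman's proof of Cayley's formula [8]: merge components so that the number of options never depends on earlier choices. An analogous factorial count is known for labelled plane trees with prescribed outdegrees; see [5, §4]. No result from these sources is assumed.

## 2. The proof

The root and the inner vertices each have exactly one old child. Hence
$$
\#\{\text{old vertices}\}=\#\{\text{inner vertices}\}+1. \tag{1}
$$
Cancelling the old inner vertices from both sides gives the equivalent statement
$$
\#\{\text{old leaves}\}=\#\{\text{young inner vertices}\}+1. \tag{2}
$$

Label the non-root vertices with $1,\dots,n$. A vertex of a plane tree is determined by its position, so this gives $n!\,N(n,i,j)$ labelled trees.

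We count them again, first deciding which labels will be the $i$ old leaves, the $j$ young leaves and the $i-1$ young inner vertices. The remaining labels will be old inner vertices. There are
$$
\binom ni\binom{n-i}{j}\binom{n-i-j}{i-1}
$$
such assignments of types. It therefore suffices to show that **each assignment is realised by exactly $(n-1)!$ labelled trees.**

Fix an assignment, and let $p$ be the number of old labels. The assignment satisfies (2), hence (1), so there are $p-1$ inner labels. Build a tree in two steps.

**Step 1: choose the siblings.** Put each old label in a row of its own. Take the young labels in increasing order, and insert each immediately to the right of any label already placed. The number of ways is
$$
p(p+1)\cdots(n-1).
$$

**Step 2: choose the parents.** Hang each row from its own unlabelled root, obtaining $p$ trees. Take the inner labels in increasing order. For each such label $v$, choose a tree that does not contain $v$, and identify its root with $v$. Each move reduces the number of trees by one, so a single tree remains. The number of ways is
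$$
(p-1)(p-2)\cdots1.
$$

Empty products equal $1$. Altogether there are $(n-1)!$ sequences of choices. Each gives a tree with the assigned types, because exactly the old labels begin rows and exactly the inner labels receive children.

Conversely, a labelled tree $T$ with the assigned types comes from exactly one sequence of choices.

- The rows must be the lists of siblings in $T$. So in Step 1 each young label must be inserted after its nearest left sibling in $T$ that has already been placed. There is one, because its old sibling was placed at the start.
- In Step 2 the label $v$ must choose the tree whose top row is the list of children of $v$ in $T$. This row is still a top row, because no other label claims it. That tree does not contain $v$, because all its labels are proper descendants of $v$ in $T$.

These forced choices give every label the same ordered list of children as in $T$, and leave the children of the root as the last top row. So they produce $T$. ∎

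**Example.** Let $n=4$. Let $1$ be an old inner vertex, $3$ a young inner vertex, and $2,4$ old leaves. In Step 1 the label $3$ can follow $1$, $2$ or $4$. Suppose it follows $2$, so the rows are $(1)$, $(2\;3)$, $(4)$. In Step 2 the label $1$ can take $(2\;3)$ or $(4)$ as its children. The label $3$ must then take $(4)$ or $(1)$, respectively. In all there are $3\cdot2\cdot1$ trees.

## 3. Consequences

### The two marginal counts

Put
$$
C_r=\frac{(2r)!}{r!\,(r+1)!},\qquad M_m=\sum_{r\ge0}\binom m{2r}C_r .
$$
These are the Catalan and Motzkin numbers. When $n-2i-j+1\ge0$, the theorem reads
$$
\begin{aligned}
N(n,i,j)&=\frac{(n-1)!}{i!\,(i-1)!\,j!\,(n-2i-j+1)!}\\
&=C_{i-1}\binom{n-1}{2i-2}\binom{n-2i+1}{j}
=\binom{n-1}{j}\binom{n-1-j}{2i-2}C_{i-1}.
\end{aligned}
$$
Otherwise $N(n,i,j)=0$. Summing the last two expressions over $j$ and over $i$, respectively, gives the other two parts of [3, Proposition 2].

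**Corollary 1.** *Among the plane trees with $n\ge1$ edges:*

- *exactly $2^{\,n-2i+1}\binom{n-1}{2i-2}C_{i-1}$ have $i$ old leaves, for $i\ge1$;*
- *exactly $\binom{n-1}{j}M_{n-1-j}$ have $j$ young leaves, for $0\le j\le n-1$.*

### An independence property

An assignment of types is the same as a pair of subsets of $\{1,\dots,n\}$: the set $L$ of leaves and the set $Y$ of young vertices. Condition (1) says that $|L|=|Y|+1$. Section 2 therefore proves the following.

**Corollary 2.** *For all $L,Y\subseteq\{1,\dots,n\}$ with $|L|=|Y|+1$, exactly $(n-1)!$ plane trees with non-root vertices $1,\dots,n$ have $L$ as their set of leaves and $Y$ as their set of young vertices.*

So in a uniformly random labelled plane tree with $n$ edges and $m$ leaves, $L$ and $Y$ are independent uniform subsets of sizes $m$ and $m-1$. The number of young leaves is $|L\cap Y|$, and is therefore hypergeometric. Counting all pairs $(L,Y)$ also gives the Narayana number $\frac1n\binom nm\binom n{m-1}$ as the number of unlabelled plane trees with $n$ edges and $m$ leaves.

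## Appendix. The generating function and the path correspondence

The paper [3] also gives the generating function of the numbers $N(n,i,j)$ (its Theorem 1) and an interpretation by paths (its Proposition 4). Neither was used above. We prove both for completeness and claim no novelty here: the map below is the bijection $\Psi'$ of [3], written one edge at a time.

A *2-Motzkin path* has up steps $U$, down steps $D$, and level steps $R$ (red) and $B$ (blue). It starts and ends at height $0$ and never goes below that height.

**Proposition.** *For $n\ge1$ there is a bijection $\psi$ from plane trees with $n$ edges to 2-Motzkin paths with $n-1$ steps. It sends a tree with $i$ old and $j$ young leaves to a path with $i-1$ steps $U$ and $j$ steps $R$. Moreover,*
$$
1+\sum_{n\ge1}\sum_{i,j}N(n,i,j)\,t^is^jz^n
=\frac{1+z-sz-\sqrt{(1-z-sz)^2-4tz^2}}{2z}.
$$

*Proof.* Write the left side as $1+F$, and let $\bullet$ denote the one-vertex tree. We use the standard binary decomposition of plane trees (compare [6, §2.3.2]). In a tree $T\ne\bullet$, cut the edge from the root to its rightmost child $v$. This leaves a tree $T'$ containing the root and a tree $T''$ rooted at $v$. Every pair $(T',T'')$ of plane trees arises exactly once.

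The non-root vertices of $T'$ and $T''$ have the same types as in $T$. The table gives the type of $v$, the recursive definition of $\psi$, and the contribution of each case to $F$.

| $T'$ | $T''$ | type of $v$ | $\psi(T)$ | contribution |
|---|---|---|---|---|
| $\bullet$ | $\bullet$ | old leaf | empty path | $zt$ |
| $\ne\bullet$ | $\bullet$ | young leaf | $R\,\psi(T')$ | $zsF$ |
| $\bullet$ | $\ne\bullet$ | old inner | $B\,\psi(T'')$ | $zF$ |
| $\ne\bullet$ | $\ne\bullet$ | young inner | $U\,\psi(T')\,D\,\psi(T'')$ | $zF^2$ |

Every nonempty 2-Motzkin path has a unique expression as $RP$, $BP$ or $UPDQ$, where $P$ and $Q$ are 2-Motzkin paths. In the last case the displayed $D$ is the first return to height $0$. By induction on $n$, the map $\psi$ is a bijection onto the paths with $n-1$ steps. Its steps $R$ correspond to young leaves. Its steps $U$ correspond to young inner vertices, of which there are $i-1$ by (2).

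The last column gives $F=z\bigl(t+(1+s)F+F^2\bigr)$. Taking the root of this quadratic that is a power series in $z$ gives the stated formula. ∎
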